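\documentclass{amsart}

\usepackage{amssymb}
\usepackage[cmtip,arrow,matrix]{xy}
\numberwithin{equation}{section}

\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\newtheorem{Remark}[equation]{Remark}

\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lift}{Lift}
\DeclareMathOperator{\cofib}{cofib}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\dn}{\mathord{\downarrow}}
\newcommand{\Rmod}{R\text{-}\mathrm{mod}}
\newcommand{\Rline}{R\text{-}\mathrm{line}}
\newcommand{\Rtriv}{R\text{-}\mathrm{triv}}
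\newcommand{\Sline}{S\text{-}\mathrm{line}}
\newcommand{\splus}{\Sigma^{\infty}_{+}}
\newcommand{\Malg}{M_{\mathrm{alg}}}
\newcommand{\MLM}{M_{\mathrm{LM}}}

\begin{document}

\title[Thom spectra via comma spaces]{Comma spaces, $R$-module Thom spectra, and orientations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ando, Blumberg, Gepner, Hopkins and Rezk that the $R$-module Thom spectrum functor is determined by its preservation of colimits and its restriction to points. The proof rests on the fact that a cocone is the same thing as a lift to a comma space. Applied to the inclusion of $R$-lines in $R$-modules, this constructs the Thom spectrum functor and describes its orientations. Applied to the inclusion of points in spaces over a base, it shows that any competing functor has the same right adjoint. We use neither the universal property of presheaves, nor Kan extensions, nor the adjoint functor theorem. We deduce the comparisons with the algebraic and Lewis--May Thom spectra.
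\end{abstract}

\maketitle

\section{Introduction}

In \cite{ABGHR}, Ando, Blumberg, Gepner, Hopkins and Rezk recast the theory of Thom spectra in terms of colimits. Let $R$ be an $A_\infty$ ring spectrum, let $\Rline$ be the $\infty$-groupoid of right $R$-modules equivalent to $R$, and let $i\colon\Rline\to\Rmod$ be the inclusion. The Thom spectrum of a map of spaces $f\colon X\to\Rline$ is
\[
Mf=\colim\bigl(X\xrightarrow{f}\Rline\xrightarrow{i}\Rmod\bigr).
\]
They show that orientations of $Mf$ are lifts of $f$. They characterize $M$ among all functors on spaces over $\Rline$, and they identify it with the earlier constructions of \cite{units} and \cite{LMS}.

We regard the characterization as the main theorem. Its proof replaces spaces over a base by presheaves and then quotes the universal property of presheaves \cite[5.1.5.6]{HTT}, of which it is a special case. The work lies behind that citation. One needs the existence and uniqueness of left Kan extensions, the density of the representable presheaves, and a further argument that Kan extension along the Yoneda embedding preserves colimits.

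In this paper we do that work with one isomorphism of simplicial sets, used twice. We never construct a map from $M$ to a competing functor. Instead we show that both are left adjoint to the same explicit functor, which is defined as follows. Write $\TT$ for the $\infty$-category of spaces.

\begin{Definition}[\S\ref{sec:comma}]
Let $L\colon B\to\D$ be a functor from a space to an $\infty$-category. For an object $N$ of $\D$, the \emph{comma space} $L\dn N$ is the space of pairs $(b,\,Lb\to N)$. We write $U_L\colon\D\to\TT_{/B}$ for the functor sending $N$ to the projection $L\dn N\to B$.
\end{Definition}

A lift of $f\colon X\to B$ to $L\dn N$ and a cocone from $Lf$ to $N$ are the same map $X\times\Delta^1\to\D$. Taking $L=i$, we find that $M$ is left adjoint to $U_i$. Now let $\Rtriv$ be the space of $R$-lines equipped with an equivalence to $R$. It is equivalent to one component of $i\dn R$, and so we recover \cite[Theorem 2.24]{ABGHR}.

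\begin{Theorem}[Theorem \ref{thm:orient}]
For any $f\colon X\to\Rline$, the space of orientations $Mf\to R$ is equivalent to the space of lifts
\[
\xymatrix{ & \Rtriv \ar[d] \\ X \ar@{-->}[ur] \ar[r]_-{f} & \Rline. }
\]
\end{Theorem}

For the second use, take $L$ to be the Yoneda embedding $y\colon B\to\TT_{/B}$, which sends $b$ to $\{b\}\to B$. A space is its own space of points, so $U_y$ is the identity. Any functor $\Phi$ out of $\TT_{/B}$ therefore comes with a transformation $\id\to U_{\Phi y}\Phi$, obtained by applying $\Phi$ to arrows. If $\Phi$ preserves colimits, this transformation is the unit of an adjunction. Uniqueness of left adjoints then gives the main theorem, \cite[Corollary 3.13]{ABGHR}.

\begin{Theorem}[Corollary \ref{cor:char}]
A functor $\Phi\colon\TT_{/\Rline}\to\Rmod$ is equivalent to $M$ if and only if $\Phi$ preserves colimits and $\Phi y\simeq i$.
\end{Theorem}

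The two comparisons, \cite[Proposition 3.20 and Corollary 3.24]{ABGHR}, follow by evaluating on points. For the Lewis--May spectrum we need no rectification of $A_\infty$ maps and no reduction to homotopy quotients, and the equivalence we obtain is natural.

\begin{Proposition}[Propositions \ref{prop:alg} and \ref{prop:LM}]
The algebraic Thom spectrum functor of \cite{units} is equivalent to $M$. For $R=S$, so is the Lewis--May Thom spectrum functor.
\end{Proposition}

None of these statements is new, and the ingredients have close precedents. The description of maps out of a Thom spectrum as lifts is due, in a multiplicative form, to Antol\'{\i}n-Camarena and Barthel \cite[Lemma 2.12 and Theorem 3.5]{ACB}. The resulting adjunction appears in the work of Rognes, Sagave and Schlichtkrull \cite[Proposition 2.6]{RSS}, who construct the left adjoint first, and of Quinn and Zhu \cite{QZ}. Recognizing a colimit-preserving functor by its right adjoint is Kan's idea of pairing a realization with a nerve \cite{Kan}. Testing a functor on the points of a space underlies the assembly theorem of Weiss and Williams \cite{WW}; see also Harpaz \cite[Lemma 2.11]{Harpaz}. Natural and multiplicative comparisons with classical Thom spectra are proved by Hebestreit, Sagave and Schlichtkrull \cite{HSS}, and Brink and Lenz \cite[\S9.4]{BL} compare global Thom functors by restricting left adjoints to generators.

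Our contribution is the shortened route: the lemma that constructs $M$, when applied to $y$, also proves that $M$ is unique. The savings are in the main theorem and the Lewis--May comparison. The original proof of the orientation theorem is already brief, and we deduce the algebraic comparison from the main theorem much as \cite{ABGHR} does.

\section{Comma spaces and Thom spectra}

In this section we prove the two lemmas on which everything depends. We then use them to construct the Thom spectrum functor and to describe orientations.

\subsection{$\infty$-Categories and adjoints}

Our $\infty$-categories are locally small quasicategories and our spaces are Kan complexes; a topological space stands for its singular complex. Bundles in \cite{ABGHR} are indexed by $X^{\mathrm{op}}$, which is a space canonically equivalent to $X$, and we drop the superscript.

A \emph{cocone} from $p\colon X\to\D$ to $N$ is a map $X\times\Delta^1\to\D$ that is $p$ on $X\times\{0\}$ and constant at $N$ on $X\times\{1\}$. As $N$ varies, these form a left fibration over $\D$, whose initial objects are the colimit cocones \cite[\S4.2.1]{HTT}. We take three foundational facts as known.

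\begin{enumerate}
\item[(S)] The forgetful functor $\TT_{/B}\to\TT$ is a right fibration, and $\map_{\TT}(\ast,Z)\simeq Z$ naturally in $Z$. If $q\colon Z\to B$ is a Kan fibration, the space of maps in $\TT_{/B}$ from $f\colon X\to B$ to $q$ is $\Lift(f,q)$, the fiber over $f$ of $\Fun(X,Z)\to\Fun(X,B)$.

\item[(L)] Left fibrations over $\D$ with small fibers correspond to functors $\D\to\TT$, and maps of such fibrations correspond to natural transformations \cite[2.2.1.2]{HTT}.

\item[(A)] Given $U\colon\D\to\C$, call an arrow $u\colon c\to Ud$ \emph{universal} if $\varphi\mapsto U(\varphi)u$ is an equivalence $\map(d,d')\to\map(c,Ud')$ for all $d'$. Equivalently, $u$ is initial among arrows from $c$ to values of $U$. If every $c$ admits a universal arrow, then $U$ has a left adjoint \cite[Tag 02J9]{Kerodon}. A transformation $\id\to U\Phi$ is the unit of an adjunction exactly when its components are universal. Left adjoints are unique up to equivalence and preserve colimits \cite[\S5.2]{HTT}.
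\end{enumerate}

Fact (L) is the straightening theorem. We use it only to make comma spaces functorial, just as one uses it to make mapping spaces functorial.

\subsection{Comma spaces}\label{sec:comma}

Let $B$ be a space and $L\colon B\to\D$ a functor. Put
\[
L\dn\D=B\times_{\D}\Fun(\Delta^1,\D),
\]
where the pullback is along evaluation at $0$. Let $L\dn N$ be the fiber over $N$ of evaluation at $1$. The projection $L\dn N\to B$ is a right fibration over a Kan complex, hence a Kan fibration. Thus the cocartesian fibration $L\dn\D\to\D$ \cite[2.4.7.12]{HTT} has Kan complexes as fibers, and is a left fibration. By (L), the map $L\dn\D\to B\times\D$ defines a functor
\[
U_L\colon\D\longrightarrow\TT_{/B},\qquad N\longmapsto(L\dn N\to B).
\]
Equivalent functors $L$ give equivalent functors $U_L$. For any $\Phi\colon\D\to\E$, applying $\Phi$ to arrows gives a map $L\dn\D\to\Phi L\dn\E$, and so a natural transformation
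\[
\Phi_*\colon U_L\longrightarrow U_{\Phi L}\,\Phi .
\]

\begin{Lemma}\label{lem:key}
Let $f\colon X\to B$ be a map of spaces. The space of arrows $f\to U_LN$ is the space of cocones from $Lf$ to $N$, naturally in $N$. An arrow is universal if and only if its cocone is a colimit cocone. Composing an arrow with $\Phi_*$ corresponds to applying $\Phi$ to its cocone.
\end{Lemma}

\begin{proof}
By (S), the space of arrows is $\Lift(f,U_LN)$. An $n$-simplex of it is a map
\[
\Delta^n\times X\times\Delta^1\longrightarrow\D
\]
that is $Lf$ at $0$ and constant at $N$ at $1$. This is also an $n$-simplex of the space of cocones. If we allow the value at $1$ to be any $n$-simplex of $\D$, constant along $X$, we get an isomorphism of left fibrations over $\D$. This gives naturality in $N$, and it matches initial objects with initial objects. Finally, both operations in the last claim compose the displayed map with $\Phi$.
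\end{proof}

\subsection{Points}

The fiber of $\TT_{/B}\to\TT$ over $\ast$ is $\map(\ast,B)\simeq B$. Let $y\colon B\to\TT_{/B}$ be its inclusion, so that $yb$ is $\{b\}\to B$.

\begin{Lemma}\label{lem:points}
The functor $U_y\colon\TT_{/B}\to\TT_{/B}$ is equivalent to the identity.
\end{Lemma}

\begin{proof}
Let $Z$ be a space over $B$. Since the forgetful functor is a right fibration, it identifies the arrows of $\TT_{/B}$ ending at $Z$ with the arrows of $\TT$ ending at $Z$. Taking the fiber where the source is $\ast$, we get an equivalence
\[
y\dn Z\longrightarrow\map_{\TT}(\ast,Z)\simeq Z .
\]
It is given by applying a functor to arrows, so it is natural in $Z$. Explicitly, an arrow $yb\to Z$ consists of a point $z$ of $Z$ and a path in $B$ from $b$ to the image of $z$, and the equivalence sends it to $z$. These paths form a natural homotopy between the two maps $y\dn Z\to B$, so the equivalence lies over $B$.
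\end{proof}

In \cite[Remark 2.6]{ABGHR} the Yoneda embedding is the functor $U_{\id_B}$, which sends $b$ to the path fibration ending at $b$. It agrees with $y$, because every component of
\begin{equation}\label{eq:yoneda}
y_*\colon U_{\id_B}\longrightarrow U_y\,y\simeq y
\end{equation}
is a map between contractible spaces.

\subsection{Thom spectra}

\begin{Proposition}\label{prop:adjoint}
Suppose that $\D$ is cocomplete. Then $U_L$ has a left adjoint $M_L$, with $M_Lf=\colim Lf$. The functor $M_L$ preserves colimits, and $M_Ly\simeq L$.
\end{Proposition}

\begin{proof}
By Lemma \ref{lem:key}, a colimit cocone on $Lf$ is a universal arrow from $f$ to $U_L$. Everything except the last claim now follows from (A).

For that claim, use \eqref{eq:yoneda} to regard $L_*$ as a transformation $y\to U_LL$. Its component at $b$ corresponds to the cocone on the one-object diagram $Lb$ given by $L\gamma$, for an arrow $\gamma$ of $B$. As $L\gamma$ is an equivalence, this is a colimit cocone, so the component is universal. Hence the adjoint transformation $M_Ly\to L$ is an equivalence.
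\end{proof}

The unit is natural, so a map $g\colon X'\to X$ over $B$ induces the usual map $\colim Lfg\to\colim Lf$, obtained by restricting the colimit cocone. In particular, $M=M_i$ is the Thom spectrum functor of \cite[Definition 2.20]{ABGHR}.

\subsection{Orientations}

Let $f\colon X\to\Rline$ be a map. Following \cite[Definition 2.22]{ABGHR}, the space of \emph{orientations} is the union of those components of $\map_{\Rmod}(Mf,R)$ whose cocones $if\to R$ are equivalences at every point of $X$. The space $\Rtriv$ is the slice $\Rline_{/R}$.

\begin{Theorem}\label{thm:orient}
The space of orientations $Mf\to R$ is equivalent to the space of lifts of $f$ through $\Rtriv\to\Rline$.
\end{Theorem}

\begin{proof}
By Lemma \ref{lem:key}, $\map(Mf,R)$ is the space of lifts of $f$ to $i\dn R$. The orientations are the lifts landing among the pairs $(\ell,\,\ell\to R)$ in which the arrow is an equivalence. These pairs span the space of paths in $\Rline$ ending at $R$, which is a component of $i\dn R$. The canonical map from $\Rtriv$ to this path space is a map of Kan fibrations over $\Rline$ with contractible total spaces. It is therefore a fiber homotopy equivalence, and induces an equivalence on spaces of lifts.
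\end{proof}

An orientation identifies $if$ with the constant diagram at $R$. Taking colimits gives the Thom isomorphism $Mf\simeq\splus X\wedge R$.

\section{Colimit-preserving functors and Thom spectra}

In this section we prove the main theorem, and then apply it to the two older constructions of Thom spectra. As in \cite{ABGHR}, the comparisons concern the functors that those constructions induce on underlying $\infty$-categories.

\subsection{The characterization}

\begin{Theorem}\label{thm:main}
Let $B$ be a space and $\D$ a cocomplete $\infty$-category. If $\Phi\colon\TT_{/B}\to\D$ preserves colimits, then $\Phi$ is left adjoint to $U_{\Phi y}$. Consequently $\Phi\simeq M_{\Phi y}$.
\end{Theorem}

\begin{proof}
Let $\theta\colon\id\to U_y$ be the equivalence of Lemma \ref{lem:points}, and consider
\[
\eta\colon\id\xrightarrow{\ \theta\ }U_y\xrightarrow{\ \Phi_*\ }U_{\Phi y}\,\Phi .
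\]
Each $\theta_f$ is universal, since $\varphi\mapsto U_y(\varphi)\theta_f\simeq\theta\varphi$ is composition with an equivalence. By Lemma \ref{lem:key} for $y$, the corresponding cocone from $yf$ to $f$ is a colimit cocone. Its image under $\Phi$ is again a colimit cocone, and this image is the cocone of $\eta_f$. By Lemma \ref{lem:key} for $\Phi y$, the arrow $\eta_f$ is universal. So $\eta$ is the unit of an adjunction, and $\Phi\simeq M_{\Phi y}$ by uniqueness of left adjoints.
\end{proof}

\begin{Corollary}\label{cor:char}
A functor $\Phi\colon\TT_{/\Rline}\to\Rmod$ is equivalent to $M$ if and only if $\Phi$ preserves colimits and $\Phi y\simeq i$.
\end{Corollary}

\begin{proof}
The functor $M$ has both properties by Proposition \ref{prop:adjoint}. If $\Phi$ has both, then $\Phi\simeq M_{\Phi y}\simeq M_i=M$.
\end{proof}

\begin{Remark}
The proof of Theorem \ref{thm:main} asks only that $\Phi$ preserve the cocones $yf\to f$. It is therefore enough to assume that $\Phi$ preserves colimits indexed by spaces.
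\end{Remark}

\subsection{The algebraic Thom spectrum functor}

The space $\Rline$ is connected. Its loop space at $R$ is $G=\Aut_R(R)$, the union of the invertible components of $\map(R,R)\simeq\Omega^\infty R$. Thus $G=GL_1R$ and $\Rline\simeq BG$. For $f\colon X\to BG$, let $Pf$ be the homotopy fiber over the base point, a right $G$-space. The construction of \cite{units} is the derived smash product
\[
\Malg f=\splus Pf\wedge_{\splus G}R .
\]

Both comparisons use the standard fact that homotopy pullback along a map of spaces preserves homotopy colimits \cite[6.1.3.14]{HTT}.

\begin{Proposition}\label{prop:alg}
The functors $\Malg$ and $M$ are equivalent.
\end{Proposition}

\begin{proof}
Colimits of $G$-spaces are computed on underlying spaces, so $P$ preserves colimits. The functor $\splus(-)\wedge_{\splus G}R$ is left adjoint to $N\mapsto\map(R,N)$, on which $G$ acts by precomposition. Hence $\Malg$ preserves colimits.

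For an $R$-line $\ell$, the $G$-space $P(y\ell)$ is the space of equivalences $R\to\ell$. Its inclusion in $\map(R,\ell)$ is adjoint to a map $\Malg(y\ell)\to\ell$, natural in $\ell$. For $\ell=R$ this is the equivalence $\splus G\wedge_{\splus G}R\to R$, and every $R$-line is equivalent to $R$. So $\Malg y\simeq i$, and Corollary \ref{cor:char} applies.
\end{proof}

\subsection{The Lewis--May Thom spectrum functor}

We recall the construction from \cite[Chapter IX]{LMS}, using the cofinal sequence of indexing spaces $\mathbb{R}^n$. Let $F(n)$ be the monoid of based homotopy self-equivalences of $S^n$, and form the bar constructions
\[
B_n=B(\ast,F(n),\ast),\qquad E_n=B(\ast,F(n),S^n).
\]
The projection $E_n\to B_n$ is a quasifibration with fiber $S^n$, on which $\Omega B_n\simeq F(n)$ acts tautologically. The base point of $S^n$ gives a section, which is a closed cofibration. Suspension gives closed inclusions $B_n\subset B_{n+1}$ with union $BF$. These are covered by maps
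\begin{equation}\label{eq:structure}
E_n\times S^1\longrightarrow E_{n+1}
\end{equation}
which on each fiber are the quotient map $S^n\times S^1\to S^{n+1}$.

To obtain a homotopy invariant construction, one first replaces a map $f\colon X\to BF$ by a Hurewicz fibration. Put $X_n=f^{-1}B_n$ and $T_n=(X_n\times_{B_n}E_n)/X_n$. The maps \eqref{eq:structure} make the $T_n$ a prespectrum, and its stable homotopy type is
\[
\MLM f=\colim_n\Sigma^{-n}\Sigma^\infty T_n .
\]
Since $f$ is a fibration, both $X_n$ and $X_n\times_{B_n}E_n$ are homotopy pullbacks. Moreover $T_n$ is a homotopy cofiber, because the pullback of a closed cofibration along a Hurewicz fibration is a closed cofibration \cite[Theorem 12]{Strom}.

From now on all pullbacks and cofibers are homotopical. For a space $Y$ over $B_n$, set
\[
\Th_n(Y)=\Sigma^{-n}\cofib\bigl(\splus Y\to\splus(Y\times_{B_n}E_n)\bigr).
\]
The map \eqref{eq:structure} induces $\sigma_n\colon\Th_n(Y)\to\Th_{n+1}(Y)$, naturally in $Y$. The previous paragraph says that, as a functor on $\TT_{/BF}$,
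\begin{equation}\label{eq:LM}
\MLM f\simeq\colim_n\Th_n(X\times_{BF}B_n).
\end{equation}
The transition maps are $\sigma_n$ followed by the map induced by $B_n\subset B_{n+1}$.

To state the comparison we must specify the equivalence $BF\simeq\Sline$. Let $J_n=\Th_n\,y$. Then $J_n(b)$ is $\Sigma^{-n}\Sigma^\infty$ of the fiber of $E_n$ over $b$, which is an $S$-line, and $\sigma_n$ gives an equivalence $J_n\simeq J_{n+1}|_{B_n}$. As $BF$ is the homotopy colimit of the $B_n$, these data assemble to a map
\[
J\colon BF\longrightarrow\Sline .
\]
This is the universal stable spherical fibration, viewed as a bundle of $S$-lines. On loop spaces it is given by the actions of the $F(n)$ on $\Sigma^{-n}\Sigma^\infty S^n\simeq S$, that is, by the usual equivalence $\colim_nF(n)\simeq GL_1S$. Both spaces are connected, so $J$ is an equivalence, and it is the standard one.

\begin{Proposition}\label{prop:LM}
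There is an equivalence $\MLM f\simeq M(Jf)$, natural in $f\colon X\to BF$.
\end{Proposition}

\begin{proof}
Pullback, $\splus$, cofibers and shifts all preserve colimits. So $\Th_n$ preserves colimits, and by \eqref{eq:LM} so does $\MLM$. By Theorem \ref{thm:main}, it remains to show that $\MLM\,y\simeq J$.

For $b\in B_n$, let $Y_n(b)=\{b\}\times_{BF}B_n$. This space has the point $b$, so we obtain maps
\[
J_n(b)=\Th_n(\{b\})\xrightarrow{\ \alpha_n\ }\Th_n(Y_n(b))\longrightarrow\MLM(yb).
\]
They are natural in $b\in B_n$, and compatible as $n$ grows because $\sigma_n$ is natural. They therefore assemble to a transformation $J\to\MLM\,y$, whose component at $b$ is $\colim_n\alpha_n$.

Suppose that $Y_n(b)$ is $k$-connected, so that up to equivalence it is built from $\{b\}$ by attaching cells of dimensions $j>k$. The functor $\Th_n$ preserves colimits and sends points to $S$. It therefore sends each inclusion $S^{j-1}\to D^j$ over $B_n$ to $\splus S^{j-1}\to S$, whose cofiber is $\Sigma^jS$. Hence the cofiber of $\alpha_n$ is $k$-connected. By the Freudenthal suspension theorem, the connectivity of $B_n\to BF$ tends to infinity with $n$, and so does that of its fiber $Y_n(b)$. Thus $\colim_n\alpha_n$ is an equivalence.
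\end{proof}

\end{document}
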